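# Relaxation of fermionic quantum walkers in a bosonic reservoir at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourget, Joye and Spehner studied the convergence of fermionic quantum walkers to an infinite-temperature state under a strong one-site coupling to a bosonic reservoir. We determine the large-time behaviour of their model at every nonzero coupling and for every free dynamics, with an explicit rate. We also give a necessary and sufficient one-particle condition for their conclusion. We then prove relaxation at every nonzero coupling for two models outside the scope of their method: nonlocal couplings, including ones of infinite range, and the Jaynes–Cummings coupling. The main new tool is an exact regeneration structure for the influence functional of a quantum reservoir with infinite memory.

## 1. The model and previous results

Let $\mathcal H=\mathbb C^d$ with $d\ge2$. Let $\mathcal F=\bigoplus_{n=0}^d\mathcal H^{\wedge n}$, with sector projections $\Pi_n$. For a unitary $V$ on $\mathcal H$, put $\mathsf V=\Gamma(V)$ and $\mathcal Wx=\mathsf Vx\mathsf V^*$.

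The reservoir is a Bose field over $\ell^2(\mathbb Z)$, evolving by the shift $S\delta_j=\delta_{j-1}$. Its Weyl operators are $W(f)=e^{i\phi(f)}$, where $\phi(f)=(b(f)+b^*(f))/\sqrt2$. Its initial state is
$$\omega_K(W(f))=e^{-\langle f,Kf\rangle/4},\qquad K\ge1\text{ bounded}.$$
One time step is $U_{\rm int}U_{\rm free}$, with $U_{\rm free}=\mathsf V\otimes\Gamma(S)$. Starting from $\rho\otimes\omega_K$, let $\rho_t$ be the density matrix of the fermions at time $t$. We consider two couplings.

**Linear coupling.** For $\psi\in\ell^2(\mathbb Z)$ and $T=d\Gamma(\tau)$, with $\tau=\tau^*$ not scalar,
$$U_{\rm int}=e^{-i\lambda T\otimes\phi(\psi)}.$$
The basic example is $\tau_{\rm hop}=e^{i\varphi}|e_2\rangle\langle e_1|+e^{-i\varphi}|e_1\rangle\langle e_2|$.

**Jaynes–Cummings coupling.** With $A=e^{-i\varphi}d\Gamma(|e_1\rangle\langle e_2|)$ and $b_0=b(\delta_0)$,
$$U_{\rm int}=e^{-i\lambda(A\otimes b_0^*+A^*\otimes b_0)/\sqrt2}.$$

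The main theorem of Bourget, Joye and Spehner [1, §5.3] concerns the linear coupling with $\psi=\delta_0$. For sufficiently large $|\lambda|$, and under three many-body hypotheses called (SND), (Diag) and (OffDiag), it asserts:

> **(C)** $\rho_t$ converges exponentially to $\rho^\infty=\sum_n\binom dn^{-1}\operatorname{tr}(\Pi_n\rho)\,\Pi_n$ for every $\rho$, subject to $\Pi_0\rho\Pi_d=0$ if $\operatorname{tr}\tau=0$.

The authors note that a nonlocal $\psi$ produces additional phase factors [1, §4.1]. They also note that their results do not extend straightforwardly to the Jaynes–Cummings coupling [1, §2].

Hypothesis (SND) says that the eigenvalue $1$ of $\mathcal W$ has multiplicity $2^d$ and that all other eigenvalues are simple. As written, it cannot hold when $d\ge2$. Indeed, if $f_1,f_2$ are orthonormal eigenvectors of $V$ and $\Omega$ is the vacuum, then $|f_1\rangle\langle\Omega|$ and $|f_1\wedge f_2\rangle\langle f_2|$ are off-diagonal eigenvectors of $\mathcal W$ with the same eigenvalue. The large-coupling expansion and the one-particle corollary of [1] do not need this hypothesis.

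I know of no later improvement of [1]. The closest related results are as follows.

- For fermionic reservoirs, the problem reduces to a one-body problem [2, 3].
- Ergodic theorems are known for independent or stationary ergodic compositions of channels [4, 5, 6].
- Convergence to Haar averages is known for certain classical random drivings [7, 8].
- For continuous-time Bose reservoirs, the standard return-to-equilibrium theorems assume small coupling [9, §18.3].

In our setting $K$ need not be translation invariant. Moreover, for nonlocal $\psi$ the fields seen at different times need not commute.

## 2. Results

Let $\mathcal A$ be the unital $*$-algebra generated by $T$, or by $A$ in the Jaynes–Cummings case. With primes denoting commutants, set
$$\mathcal A_j=\mathcal W^{-j}\mathcal A,\qquad \mathcal N=\bigcap_{j\in\mathbb Z}\mathcal A_j'.$$
Let $\Phi_j$ and $P$ be the Hilbert–Schmidt orthogonal projections onto $\mathcal A_j'$ and $\mathcal N$. Let $g_N$ be the smallest eigenvalue of $\sum_{j=1}^N(1-\Phi_j)$ on $\ker P$. We shall see that $g_N>0$ for $N\ge d^2$. The trace norm is $\|\cdot\|_1$ and the Hilbert–Schmidt norm is $\|\cdot\|_2$.

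For the linear coupling, let $\Delta$ be the least distance between distinct eigenvalues of $T$, and put
$$J(\theta)=\Big|\sum_n\psi(n)e^{-in\theta}\Big|^2,\qquad m=\operatorname*{ess\,inf}J,\qquad s_n=\operatorname{Im}\langle\psi,S^n\psi\rangle .$$
The model of [1] has $J=1$ and $s_n=0$.

**Theorem 1.** *Consider the linear coupling with $J$ even and $m>0$. For all $V$, $K$, $\rho$, $N\geq 1$ and all $\lambda\ne0$,*
$$\|\rho_t-\mathcal W^tP\rho\|_2\le2e^{-\gamma t},\qquad \gamma=\frac{g_N}{4N^3}\big(1-e^{-m\lambda^2\Delta^2/2}\big).$$

**Theorem 2.** *Let $V$ be arbitrary and $\lambda\ne0$. Assume one of the following.*

- **(L)** *The coupling is linear, $m>0$, and $\sum_{n\ge1}n|s_n|<\infty$.*
- **(JC)** *The coupling is Jaynes–Cummings, and $K\ge k_0$ for some $k_0>1$.*

*Then there is a sequence $\varepsilon_t\to0$ with the following properties.*

*(a) For all initial states $\rho,\rho'$,*
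$$0\le\|\rho_t-\rho_t'\|_1-\|P(\rho-\rho')\|_1\le\varepsilon_t .$$

*(b) If $KS=SK$, there is a channel $\Lambda_\infty$ such that, for all $\rho$,*
$$\|\rho_t-\Lambda_\infty\mathcal W^tP\rho\|_1\le\varepsilon_t .$$

*In case (JC), $\varepsilon_t$ decays exponentially. In case (L), it is independent of $K$. It decays exponentially if $s_n$ does, and it is $O(t^{-\kappa})$ if $\sum_{n\ge t}n|s_n|=O(t^{-\kappa})$ with $\kappa>0$.*

Thus the information that survives is exactly $P\rho$, whatever the coupling strength.

Condition (L) holds on an open dense subset of the space $\sum_n(1+|n|)|\psi(n)|<\infty$. Indeed, the Fourier transform of such a $\psi$ is a $C^1$ curve, and an arbitrarily small translation moves it off the origin.

The proofs of Theorems 1 and 2 apply to any unitary $\mathsf V$ and any non-scalar self-adjoint $T$ on $\mathcal F$, with $d^2$ replaced by $(\dim\mathcal F)^2$. In particular, they cover interacting fermions.

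For free fermions, we can decide exactly when every sector relaxes. Let $\mathfrak g\subset\mathfrak{gl}_d(\mathbb C)$ be the Lie algebra generated by $V^{-j}\tau V^j$, $j\in\mathbb Z$. In the Jaynes–Cummings case, use both $|e_1\rangle\langle e_2|$ and its adjoint in place of $\tau$.

**Theorem 3.**

*(a) In the setting of Theorem 2, the following are equivalent.*

1. *For every $n$, all $n$-particle states $\rho,\rho'$ satisfy $\|\rho_t-\rho'_t\|_1\to0$.*
2. *$[\mathfrak g,\mathfrak g]=\mathfrak{sl}_d$, or $d$ is odd and $[\mathfrak g,\mathfrak g]$ is conjugate to $\mathfrak{so}_d$.*

*If these hold and $KS=SK$, all $n$-particle states converge to the same limit.*

*(b) In the setting of Theorem 1, (C) holds if and only if $\mathfrak g\supset\mathfrak{sl}_d$, or $d$ is odd and $\mathfrak g$ is conjugate to $\mathfrak{so}_d\oplus\mathbb C1$.*

*(c) Let $(f_k)$ be an orthonormal basis with $Vf_k=e^{i\alpha_k}f_k$, and put $\tau_{kl}=\langle f_k,\tau f_l\rangle$. Suppose that the numbers $0$ and $\alpha_k-\alpha_l$, $k\ne l$, are distinct modulo $2\pi$. Then $\mathfrak g\supset\mathfrak{sl}_d$ if the graph with edges $\{\{k,l\}:\tau_{kl}\ne0\}$ is connected. Otherwise $\mathfrak g$ is reducible on $\mathcal H$. For either coupling, $\mathfrak g\supset\mathfrak{sl}_d$ for Haar-almost every $V$.*

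*(d) Suppose that $\operatorname{tr}\tau=0$, that the numbers in (c) are $\eta$-separated modulo $2\pi$, and that the edges with $|\tau_{kl}|\ge w>0$ form a connected graph. For $N=\lceil4\pi/\eta\rceil$,*
$$g_N\ge\frac{Nw^2}{36\pi^2d^3\|\tau\|_1^2}.$$

The spectral condition in (c) is the one-particle part of (SND), and connectivity follows from the one-particle part of (OffDiag). These two conditions alone therefore give (C) for all $\lambda\ne0$.

For $\tau_{\rm hop}$ and $\psi=\delta_0$, combine (d) with Theorem 1 and $\|x\|_1\le2^{d/2}\|x\|_2$. This gives a trace-norm relaxation time $O(d^4\eta^{-2}w^{-2}(1+\lambda^{-2}))$, although $\dim\mathcal F=2^d$.

## 3. Preliminaries

A *channel* is a completely positive trace-preserving map. Channels contract $\|\cdot\|_1$. Let $\mathcal C$ be the set of channels $\mathcal E$ with $P\mathcal E=P$, that is, those whose duals fix $\mathcal N$ pointwise. Its elements preserve $\ker P$.

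The set $\mathcal C$ contains every channel with Kraus operators in $\mathcal N'$. In particular, it contains $\Phi_j$ and $P$, which are averages of conjugations over the unitary groups of $\mathcal A_j$ and $\mathcal N'$. Also $P\mathcal W=\mathcal WP$.

**Lemma 4.** *We have $g_N>0$ for $N\ge d^2$. For some $N$, all $a\in\mathbb Z$ and all $x\in\ker P$,*
$$\|\Phi_{a+N}\cdots\Phi_{a+1}x\|_1\le\tfrac12\|x\|_1. \tag{1}$$

*Proof.* Apply Cayley–Hamilton to conjugation by $V$. Any $d^2$ consecutive conjugates of a $d\times d$ matrix span all its conjugates by powers of $V$. Hence any $d^2$ consecutive algebras $\mathcal A_j'$ intersect in $\mathcal N$, which proves the first claim.

A product of orthogonal projections preserves the norm of a vector only if each of them fixes it. So $\Phi_{a+d^2}\cdots\Phi_{a+1}$ is a strict Hilbert–Schmidt contraction on $\ker P$, with norm independent of $a$. Iterate and use the equivalence of norms. ∎

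Put $U_j=U_{\rm free}^{-j}U_{\rm int}U_{\rm free}^j$. For an integer interval $I=(a,b]$, put $U_I=U_b\cdots U_{a+1}$ and define $\Lambda_I$ by
$$\operatorname{tr}(X\Lambda_I\rho)=(\rho\otimes\omega_K)\big(U_I^*(X\otimes1)U_I\big).$$
Then $\rho_t=\mathcal W^t\Lambda_{(0,t]}\rho$. Since $\mathcal N\otimes1$ commutes with every $U_j$, we have $\Lambda_I\in\mathcal C$.

For the linear coupling, let $\Sigma=\operatorname{spec}T\cup\{0\}$ and write $T_j=\mathcal W^{-j}T=\sum_{\mu\in\Sigma}\mu B_j^\mu$. With $\psi_j=S^{-j}\psi$, we have
$$\Phi_jx=\sum_\mu B_j^\mu xB_j^\mu,\qquad U_j=\sum_\mu B_j^\mu\otimes W(-\lambda\mu\psi_j).$$
For paths $\mu,\nu\in\Sigma^I$, write
$$u_j=\mu_j-\nu_j,\qquad v_j=\mu_j+\nu_j,\qquad \chi_j=1_{\mu_j\ne\nu_j},\qquad \psi_u=\sum_ju_j\psi_j.$$
Let $B_\mu$ and $W_\mu$ be the time-ordered products of the $B_j^{\mu_j}$ and of the $W(-\lambda\mu_j\psi_j)$. Then
$$\Lambda_Ix=\sum_{\mu,\nu}F(\mu,\nu)B_\mu xB_\nu^*,\qquad F(\mu,\nu)=\omega_K(W_\nu^*W_\mu). \tag{2}$$

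Use $W(f)W(f')=e^{-i\operatorname{Im}\langle f,f'\rangle/2}W(f+f')$. Each pair $j>k$ contributes the phase
$$-\tfrac{\lambda^2}2s_{j-k}(\mu_j\mu_k-\nu_j\nu_k+\mu_j\nu_k-\nu_j\mu_k).$$
This yields the discrete Feynman–Vernon functional [10]:
$$F(\mu,\nu)=\exp\Big\{-\frac{\lambda^2}4\langle\psi_u,K\psi_u\rangle-\frac{i\lambda^2}2\sum_{j>k}s_{j-k}u_jv_k\Big\}. \tag{3}$$
Writing $\hat u(\theta)=\sum_ju_je^{-ij\theta}$, we also have
$$\|\psi_u\|^2=\int J|\hat u|^2\frac{d\theta}{2\pi},\qquad s_n=\int J(\theta)\sin n\theta\,\frac{d\theta}{2\pi}.$$
Since $u$ is real, $|\hat u|^2$ is even.

## 4. Proof of Theorem 1

Here $s_n=0$, and the quadratic form $\langle\psi_u,K\psi_u\rangle-m\sum u_j^2$ is nonnegative. Hence, for a centred real Gaussian vector $\zeta$,
$$F=\mathbb E\prod_je^{i\zeta_ju_j-m\lambda^2u_j^2/4}.$$
Consequently $\Lambda_{(0,t]}=\mathbb E[M_t\cdots M_1]$, where
$$M_jx=\sum_{\mu,\nu\in\Sigma}e^{i\zeta_j(\mu-\nu)-m\lambda^2(\mu-\nu)^2/4}B_j^\mu xB_j^\nu .$$
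Put $Q_j=1-\Phi_j$ and $\vartheta=e^{-m\lambda^2\Delta^2/4}$. The map $M_j$ is the identity on $\operatorname{ran}\Phi_j$. It preserves $\operatorname{ran}Q_j$ and has norm at most $\vartheta$ there. In particular, it preserves $\ker P$.

Fix $\zeta$ and $x_0\in\ker P$. Let $x_j=M_jx_{j-1}$ and $q_j=\|Q_jx_{j-1}\|_2$. Then
$$\|x_{j-1}\|_2^2-\|x_j\|_2^2\ge(1-\vartheta^2)q_j^2,\qquad \|x_j-x_{j-1}\|_2\le2q_j.$$
The second inequality gives $\|Q_jx_0\|_2\le q_j+2\sum_{i<j}q_i$. By Cauchy–Schwarz,
$$g_N\|x_0\|_2^2\le\sum_{j=1}^N\|Q_jx_0\|_2^2\le2N^2\sum_{j=1}^Nq_j^2.$$
Thus $\|x_N\|_2^2\le(1-y)\|x_0\|_2^2$, where $y=g_N(1-\vartheta^2)/(2N^2)\le1/2$.

The same bound holds on every block of $N$ consecutive times. Taking $x_0=\rho-P\rho$ and averaging over $\zeta$ gives
$$\|\Lambda_{(0,t]}\rho-P\rho\|_2\le(1-y)^{\lfloor t/N\rfloor/2}\le2e^{-yt/(2N)}.\qquad∎$$

## 5. Proof of Theorem 2

### 5.1. Reduction to one estimate

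We shall find $\varepsilon'_t\to0$, with the stated rates, such that
$$\|\Lambda_{(-r,t]}x-\Lambda_{(0,t]}y\|_1\le\varepsilon_t'(\|x\|_1+\|y\|_1)\quad\text{if }r\ge0\text{ and }Px=Py. \tag{4}$$
This implies the theorem with $\varepsilon_t=4\varepsilon'_t$, as follows.

For (a), let $x=\rho-\rho'$. The lower bound follows from $P\Lambda_{(0,t]}=P$. For the upper bound, write $x=Px+(x-Px)$ and apply (4) to the second term, with $r=0$ and $y=0$.

For (b), $KS=SK$ gives $\Lambda_{I-t}=\mathcal W^t\Lambda_I\mathcal W^{-t}$. So (4) also holds for the pair $\Lambda_{(-r-t,0]}$, $\Lambda_{(-t,0]}$. Taking $x=y$ shows that $\Lambda_{(-t,0]}$ converges to a channel $\Lambda_\infty$. Finally, $\rho_t=\Lambda_{(-t,0]}\mathcal W^t\rho$. Take $x=\mathcal W^tP\rho$ and $y=\mathcal W^t\rho$, and let $r\to\infty$.

### 5.2. A random-graph representation in case (L)

We write $F$ as an average of kernels whose long-range memory is carried by a sparse random graph. The construction is in the spirit of random-cluster expansions and of regeneration for classical chains with long memory [11]. The additional difficulty is that every kernel in the average must define a channel.

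Call a kernel $G$ on $\Sigma^I\times\Sigma^I$ *causal* if:

- it is positive semidefinite, with $G(\mu,\mu)=1$;
- for every $r$, its restriction to $\{\mu_j=\nu_j\text{ for all }j>r\}$ does not depend on the coordinates $j>r$.

Pointwise products of causal kernels are causal, by the Schur product theorem. The kernel $F$ is causal by (2) and (3).

Replacing $F$ in (2) by any causal kernel gives an element of $\mathcal C$. Indeed, positive semidefiniteness gives a Kraus form with operators in $\mathcal N'$. Moreover,
$$\sum_{\mu,\nu} G(\mu,\nu)B_\nu^*B_\mu=1.$$
To see this, note that orthogonality of the projections forces the last coordinates of $\mu$ and $\nu$ to agree. Causality lets us sum them out, and we iterate. The argument works for any orthogonal resolutions of the identity $(B_j^\mu)_\mu$ in $\mathcal N'$.

The next lemma uses a Dobrushin-type induction for the repulsive lattice gas; compare [12].

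**Lemma 5.** *For $0<z<1$ there is $a_*(z)>0$ with the following property. Let $I$ be finite, $z_j\in[0,z]$, and $a_{jk}=a_{kj}\ge0$, with $\sum_{k\ne j}a_{jk}\le a_*(z)$ for all $j$. Then there is a random set $Y\subset I$ such that, for all $D\subset I$,*
$$\mathbb P(D\subset Y)=f(D):=\prod_{j\in D}z_j\prod_{\{j,k\}\subset D}e^{-a_{jk}}.$$

*Proof.* Put $M=z^{-1/2}/(1-z^{1/2})$ and $a_*=\log(1/z)/(2M)$. Let
$$Z_I(\mathbf z)=\sum_{D\subset I}(-1)^{|D|}f(D).$$
We show by induction on $|I|$ that $Z_I>0$ and $|\partial_j\log Z_I|\le M$ on $[0,z]^I$. We have $Z_\emptyset=1$. For $j\in I$,
$$Z_I(\mathbf z)=Z_{I\setminus j}(\mathbf z)(1-z_jr),\qquad r=\frac{Z_{I\setminus j}\big((e^{-a_{jk}}z_k)_k\big)}{Z_{I\setminus j}(\mathbf z)}.$$
The ratio $r$ does not depend on $z_j$. By the induction hypothesis, $0<r\le e^{Ma_*}=z^{-1/2}$. Hence $1-z_jr\ge1-z^{1/2}>0$ and $|\partial_j\log Z_I|=r/(1-z_jr)\le M$.

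Now define
$$\mathbb P(Y=D)=\sum_{D'\supset D}(-1)^{|D'\setminus D|}f(D')=f(D)\,Z_{I\setminus D}\big((z_ke^{-\sum_{j\in D}a_{jk}})_k\big)\ge0 .$$
By Möbius inversion, these numbers sum to $f(\emptyset)=1$ and have the required inclusion probabilities. ∎

**Proposition 6.** *Assume (L). There are $h,\beta>0$ and $L\in\mathbb N$, depending only on $\lambda,\psi,T$, such that on every finite interval $I$,*
$$F=\mathbb E\Big[F_0\prod_{j\in I}R_j\prod_{j>k}G_{jk}^{\xi_{jk}}\Big]. \tag{5}$$
*Products and powers are pointwise, with $G_{jk}^0=1$. All factors are causal, and they have the following properties.*

1. *$F_0$ is deterministic, of the form $\exp\sum_{0\le j-k\le L}u_j(c_{j-k}u_k+c'_{j-k}v_k)$, with coefficients independent of $I$.*
2. *$R_j$ is random and depends only on $(\mu_j,\nu_j)$. Sites are marked independently with probability $1-e^{-h}$, and $R_j=1-\chi_j$ at marked sites.*
3. *$G_{jk}$ depends only on the coordinates $j$ and $k$. The $\xi_{jk}$ are independent Poisson variables, independent of the marks. Their means are $a_{j-k}$, where $a_n=\frac12\beta\lambda^2|s_n|1_{n>L}$.*

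*Proof.* **Choice of constants.** Split $J=J_e+J_o$ into even and odd parts. The function $J_o=2\sum_{n\ge1}s_n\sin n\theta$ is continuous, and $J_e\ge m+|J_o|$ almost everywhere. Choose an even real trigonometric polynomial $p$ with
$$|J_o|+m/4\le p\le|J_o|+m/2 .$$

The Gaussian matrix $(e^{-m\lambda^2(\mu-\nu)^2/8})_{\mu,\nu\in\Sigma}$ is positive definite. So, for small $h>0$, the matrix
$$R(\mu,\nu)=\exp\{-m\lambda^2(\mu-\nu)^2/8+3h1_{\mu\ne\nu}\}$$
is also positive definite, and it has unit diagonal.

Put $\beta=4|\Sigma|^2\|T\|^2$. Finally, take $L\ge\deg p$ so large that
$$2\sum_{n>L}|s_n|\le m/4,\qquad 2\sum_{n>L}a_n\le\min\{h,a_*(e^{-h})\}. \tag{6}$$

**The finite-range part.** The function $J_0=p+2\sum_{n=1}^Ls_n\sin n\theta$ is nonnegative by (6). Let $F_0$ be the kernel (3) for $K=1$ and the form factor whose Fourier transform is $\sqrt{J_0}$. It is causal and has property 1.

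Since $K\ge1$ and $J_e-p\ge m/2$, the quadratic form
$$\langle\psi_u,K\psi_u\rangle-\int p|\hat u|^2\frac{d\theta}{2\pi}-\frac m2\sum_ju_j^2$$
is nonnegative. Therefore, for a centred real Gaussian vector $\zeta$,
$$F=F_0\;\mathbb E\prod_j\big[e^{i\zeta_ju_j}R(\mu_j,\nu_j)e^{-3h\chi_j}\big]\prod_{j-k>L}e^{-i\lambda^2s_{j-k}u_jv_k/2}. \tag{7}$$

**The long-range phases.** For $j>k$ define
$$G_{jk}=(1-\chi_j)(1-\chi_k)-i\beta^{-1}\operatorname{sgn}(s_{j-k})u_jv_k .$$
As a matrix indexed by $\Sigma^2$, this is the identity plus a Hermitian matrix whose entries have modulus at most $|\Sigma|^{-2}$. It is therefore positive semidefinite. If $\mu_j=\nu_j$, it equals $1-\chi_k$, so it is causal.

For $j-k>L$, the Poisson generating function gives
$$\mathbb E\,G_{jk}^{\xi_{jk}}=e^{a_{j-k}(G_{jk}-1)}=e^{-a_{j-k}(\chi_j+\chi_k-\chi_j\chi_k)}\,e^{-i\lambda^2s_{j-k}u_jv_k/2}.$$
Put $z_j=\exp(-2h+\sum_{k\in I\setminus j}a_{|j-k|})$. By (6), $z_j\le e^{-h}$. Multiplying over pairs, we obtain
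$$\prod_je^{-2h\chi_j}\prod_{j-k>L}e^{-i\lambda^2s_{j-k}u_jv_k/2}
=\mathbb E\Big[\prod_{j>k}G_{jk}^{\xi_{jk}}\Big]\prod_jz_j^{\chi_j}\prod_{j>k}e^{-a_{j-k}\chi_j\chi_k}.$$
By (6) and Lemma 5, the last two products together equal
$$\mathbb P\big(\{j:\chi_j=1\}\subset Y\big)=\mathbb E\prod_{j\notin Y}(1-\chi_j).$$

One factor $\prod_je^{-h\chi_j}$ of (7) remains. It equals $\mathbb E\prod_{j\text{ marked}}(1-\chi_j)$.

Take $\zeta$, $\xi$, $Y$ and the marks to be independent. Set $R_j=1-\chi_j$ if $j$ is marked or $j\notin Y$. Otherwise set $R_j=e^{i\zeta_ju_j}R(\mu_j,\nu_j)$. This proves (5). ∎

### 5.3. Regeneration

Take $N$ from (1), put $\ell=N+L$, and divide $\mathbb Z$ into the blocks $((i-1)\ell,i\ell]$. Extend the marks and the variables $\xi_{jk}$ independently to all of $\mathbb Z$. Call the interval $[k,j]$ an *edge* if $\xi_{jk}>0$.

A block is *good* if all its sites are marked and no edge meets it. Its *core* consists of its first $N$ sites. Let $M_t$ be the number of good blocks contained in $(0,t]$.

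Fix a realization of the kernel inside the expectation (5), on $I=(-r,t]$. Removing the cores of these $M_t$ blocks cuts $I$ into intervals, which we call pieces. We claim that the kernel factorizes into:

- the factors $1-\chi_j$ for $j$ in the cores;
- one causal kernel for each piece, given by the same product formula with all indices restricted to that piece.

Both sides of this identity vanish unless $u_j=0$ at all marked sites, so assume this. Every edge in $I$ has both ends in the same piece. Now consider a term in the exponent of $F_0$ whose indices $k\le j$ do not lie in one piece. Since $j-k\le L$, the site $j$ lies in a core or among the $L$ sites following one. Thus $j$ is marked, and the term vanishes. This proves the claim.

The corresponding channel is therefore
$$\mathcal E_{M_t}\Psi_{M_t}\cdots\mathcal E_1\Psi_1\mathcal E_0, \tag{8}$$
where each $\mathcal E_i$ lies in $\mathcal C$ and each $\Psi_i$ is a product of the form in (1).

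We can obtain $\Lambda_{(0,t]}$ from the same kernel $F$ on $(-r,t]$ by replacing $B_j^\mu$ with $\delta_{\mu,0}1$ for $j\le0$. This follows directly from (3). In (8), the replacement changes only $\mathcal E_0$, to some $\mathcal E_0'\in\mathcal C$.

If $Px=Py$, then $\mathcal E_0x-\mathcal E_0'y\in\ker P$. Applying (1) at each core proves (4) with
$$\varepsilon'_t=\mathbb E\,2^{-M_t},$$
which does not depend on $K$.

It remains to estimate this expectation. Attach an independent fair coin to every block, and put $n=\lfloor t/\ell\rfloor$. Then $\varepsilon'_t$ is the probability that none of the blocks $1,\dots,n$ is good and shows heads.

Explore the blocks as follows, starting with $i_1=1$. At step $k$, reveal the marks and coin of block $i_k$, and all edges whose left end lies in a block of index at most $i_k$. Let $X_k$ be the number of blocks of index at least $i_k$ that these edges meet. Such blocks are consecutive, starting at $i_k$. Set $i_{k+1}=i_k+X_k+1$.

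Edges revealed before step $k$ do not reach block $i_k$, and the unrevealed edges are independent of them. Conditionally on the previous steps, $X_k$ is therefore stochastically dominated by $X=X_1$. Exactly $q+\ell$ intervals $[j-q,j]$ meet a given block, so
$$\mathbb P(X=0)=e^{-\sum_q(q+\ell)a_q}>0,\qquad \mathbb P(X>i)\le\sum_{q\ge(i-1)\ell}(q+\ell)a_q. \tag{9}$$

Let $\sigma$ be the first step at which block $i_k$ is good and shows heads. At each step, this has conditional probability at least
$$p_*=\tfrac12(1-e^{-h})^\ell\,\mathbb P(X=0)>0.$$
We have $i_\sigma=\sum_{k\le\sigma}(X_k+1)$ and $\sum_k1/(2k^2)<1$. The event $\{\sigma\ge k\}$ is determined before step $k$. Hence
$$\varepsilon'_t\le\mathbb P(i_\sigma>n)\le\sum_{k\ge1}(1-p_*)^{k-1}\,\mathbb P\Big(X+1>\frac n{2k^2}\Big).$$
This tends to zero by dominated convergence. By (9), it is $O(t^{-\kappa})$ under the stated polynomial hypothesis.

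If $s_q$ decays exponentially, then $C=\mathbb Ee^{c(X+1)}$ is finite for some $c>0$. For every $k$,
$$\mathbb P(i_\sigma>n)\le(1-p_*)^k+e^{-cn}C^k .$$
Taking $k$ to be a small multiple of $n$ gives exponential decay. This completes case (L).

### 5.4. Case (JC)

Let $\sigma_z$, $z\in\mathbb C$, be the displaced one-mode thermal state with
$$\operatorname{tr}\sigma_zW(f)=e^{-k_0|f|^2/4+i\operatorname{Re}(\bar fz)}.$$
It is trace-norm continuous in $z$, and it is faithful because $k_0>1$.

Let $(z_j)$ be a centred circular complex Gaussian sequence with covariance $K-k_0$. Comparing characteristic functions, as in the Glauber–Sudarshan representation, shows that $\omega_K$ restricts to $\mathbb E\bigotimes_{j\in I}\sigma_{z_j}$ on the modes in $I$. The unitary $U_j$ involves only the mode $j$. Hence $\Lambda_I$ is the expectation of the time-ordered product of the channels $\mathcal W^{-j}\mathcal E_{z_j}\mathcal W^j\in\mathcal C$, where
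$$\mathcal E_zx=\operatorname{tr}_{\rm mode}\big[U_{\rm int}(x\otimes\sigma_z)U_{\rm int}^*\big].$$

The operator $A$ is a partial isometry with $A^2=0$. So $\mathcal A$ is spanned by $A$, $A^*$, $AA^*$, $A^*A$ and $P_0=1-AA^*-A^*A$. Put $\alpha=\lambda/\sqrt2$. In the oscillator number basis, the only matrix elements of $U_{\rm int}$ that can be nonzero are
$$\langle n|U_{\rm int}|n\rangle=P_0+\cos(\alpha\sqrt n)AA^*+\cos(\alpha\sqrt{n+1})A^*A,$$
$$\langle n+1|U_{\rm int}|n\rangle=-i\sin(\alpha\sqrt{n+1})A,\qquad \langle n|U_{\rm int}|n+1\rangle=-i\sin(\alpha\sqrt{n+1})A^* .$$

The sequence $\alpha\sqrt n$ is unbounded and its increments tend to zero, so it accumulates at every point modulo $2\pi$. Suppose that
$$c_0+c_1\cos(\alpha\sqrt n)+c_2\cos(\alpha\sqrt{n+1})=0\quad\text{for all }n.$$
Passing to limits gives $c_0=c_1+c_2=0$. Since $\cos(\alpha\sqrt n)$ is not constant, $c_1=c_2=0$. Also, the sines do not all vanish. Hence the matrix elements span $\mathcal A$.

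This span is the same in every orthonormal basis of the oscillator. Indeed, a linear functional $\varpi$ annihilates it exactly when $(\varpi\otimes\mathrm{id})(U_{\rm int})=0$. Using an eigenbasis of the faithful state $\sigma_z$, we see that the Kraus operators of $\mathcal E_z$ span $\mathcal A$.

Thus the Choi matrix of $\mathcal E_z$ has range $\mathcal A$ for every $z$, and it depends continuously on $z$. The Choi matrix of $\Phi_0$ has range in $\mathcal A$. Take $N$ from (1). By compactness there is $c\in(0,1)$ such that
$$\mathcal E_z=c\,\Phi_0+(1-c)\mathcal E_z'\quad\text{with }\mathcal E'_z\in\mathcal C,\qquad\text{whenever }|z|^2\le4N\|K\|.$$
By (1), a block of $N$ consecutive times satisfying this bound contracts $\ker P$ by the factor $1-c^N/2$.

The sum $\sum_{j=1}^t|z_j|^2$ is distributed as a sum of $t$ independent exponential variables with means at most $\|K\|$. Hence
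$$\mathbb E\exp\Big(\frac1{2\|K\|}\sum_{j=1}^t|z_j|^2\Big)\le2^t .$$
Outside an event of probability at most $(2/e)^t$, the sum is at most $2\|K\|t$. In that case at most $t/(2N)$ times violate the bound, and $(0,t]$ contains at least $t/(2N)-1$ disjoint contracting blocks.

Use the same sequence $(z_j)$ for both terms in (4). The factors with $j\le0$ lie in $\mathcal C$, so (4) holds with
$$\varepsilon_t'=(2/e)^t+(1-c^N/2)^{t/(2N)-1}.\qquad∎$$

## 6. Proof of Theorem 3

We use the following classification, which goes back to Dynkin; see [13, Theorem 11.6].

> A simple Lie subalgebra of $\mathfrak{sl}_d(\mathbb C)$ containing a nilpotent matrix with a single Jordan block is conjugate to one of: $\mathfrak{sl}_d$; $\mathfrak{sp}_d$ with $d$ even; $\mathfrak{so}_d$ with $d$ odd; $G_2$ with $d=7$; or $\mathfrak{sl}_2$ acting on $\operatorname{Sym}^{d-1}\mathbb C^2$.

**(a)** The algebra $\mathfrak g$ is closed under adjoints, and $\mathcal N$ is the commutant of $d\Gamma(\mathfrak g)$. If $\mathcal H^{\wedge n}$ is $\mathfrak g$-irreducible, Schur's lemma gives $P\rho=\binom dn^{-1}\Pi_n$ for every $n$-particle state. If it is reducible, a projection in $\mathcal N$ distinguishes two such states.

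By Theorem 2(a), statement 1 is therefore equivalent to the irreducibility of every $\mathcal H^{\wedge n}$. The assertion about limits then follows from Theorem 2(b).

All exterior powers are irreducible for $\mathfrak{sl}_d$, and for $\mathfrak{so}_d$ with $d$ odd [14, Lectures 15 and 19]. So 2 implies 1.

Conversely, suppose that all exterior powers are irreducible. Then $\mathfrak g$ is reductive with scalar centre. Hence they are also irreducible for the semisimple algebra $\mathfrak s=[\mathfrak g,\mathfrak g]$.

Take a principal $\mathfrak{sl}_2\subset\mathfrak s$, whose Cartan element $H$ takes the value $2$ on every simple root. In an irreducible $\mathfrak s$-module, the top eigenvalue of $H$ is simple, and all its eigenvalues have the same parity.

Let $h_1\ge\dots\ge h_d$ be the eigenvalues of $H$ on $\mathcal H$. Simplicity of the top eigenvalue on $\mathcal H^{\wedge n}$ gives $h_n>h_{n+1}$. So the $h_n$ are distinct and of equal parity, and $\mathcal H$ is irreducible for the principal $\mathfrak{sl}_2$. In particular, $\mathfrak s$ contains a nilpotent with a single Jordan block.

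The algebra $\mathfrak s$ is simple. Otherwise $\mathcal H$ would be a tensor product of two $\mathfrak{sl}_2$-modules of dimension at least two, and hence reducible.

The classification now applies. The second exterior power is reducible for $\mathfrak{sp}_d$ and $\operatorname{Sym}^{d-1}\mathbb C^2$ when $d\ge4$, and also for $G_2$. This leaves exactly the algebras in statement 2.

**(b)** The isometry $\mathcal W$ fixes $\rho^\infty$. By Theorem 1, (C) is thus equivalent to $P\rho=\rho^\infty$ for all the states it concerns. Statement 2 is therefore necessary, and we assume it.

If $\operatorname{tr}\tau\ne0$, then $\mathfrak g=\mathfrak s\oplus\mathbb C1$. The number operator $d\Gamma(1)$ separates the sectors. Hence $\mathcal N=\operatorname{span}\{\Pi_n\}$, and (C) holds.

If $\operatorname{tr}\tau=0$, then $\mathfrak g=\mathfrak s$. For $\mathfrak{sl}_d$, the only pair of isomorphic sectors is $\{0,d\}$, so (C) holds. For $\mathfrak{so}_d$, the distinct sectors $1$ and $d-1$ are isomorphic, so $\mathcal N$ contains an intertwiner between them. A state on their sum that gives this intertwiner nonzero expectation violates (C).

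**(c)** We have
$$V^{-j}\tau V^j=\sum_{k,l}e^{-ij(\alpha_k-\alpha_l)}\tau_{kl}|f_k\rangle\langle f_l| . \tag{10}$$
Distinct characters of $\mathbb Z$ are linearly independent, so $\tau_{kl}|f_k\rangle\langle f_l|\in\mathfrak g$ for $k\ne l$. The matrix units along the edges of a connected graph generate $\mathfrak{sl}_d$. If the graph is disconnected, each component spans an invariant subspace.

For Haar-distributed $V$, the eigenphases have a joint density, and the eigenbasis can be taken Haar distributed. Since $\tau$ is not scalar, each $\tau_{kl}$ is a nonzero real-analytic function of the eigenbasis. So both conditions hold almost surely. The Jaynes–Cummings Lie algebra contains that of $\tau_{\rm hop}$.

**(d)** The Montgomery–Vaughan inequality [15] implies that, if the $\theta_r$ are $\eta$-separated modulo $2\pi$, then for vectors $y_r$ in a Hilbert space,
$$\sum_{j=1}^N\Big\|\sum_re^{ij\theta_r}y_r\Big\|^2\ge\Big(N-\frac{2\pi}\eta\Big)\sum_r\|y_r\|^2.$$
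Fix $x\in\ker P$ and a spanning tree whose edges satisfy $|\tau_{kl}|\ge w$. Put $E_{kl}=d\Gamma(|f_k\rangle\langle f_l|)$. For a tree edge $e=\{k,l\}$, put
$$y_e^2=\|[E_{kl},x]\|_2^2+\|[E_{lk},x]\|_2^2.$$
The spectrum of $T$ has diameter $\|\tau\|_1$. Together with (10), this gives
$$\|\tau\|_1^2\sum_{j=1}^N\|(1-\Phi_j)x\|_2^2\ge\sum_{j=1}^N\|[T_j,x]\|_2^2\ge\frac{Nw^2}2\sum_ey_e^2. \tag{11}$$

The function $D(u)=\|\Gamma(u)x\Gamma(u)^*-x\|_2$ is subadditive on $SU(d)$. Every element of the copy of $SU(2)$ on an edge $e$ has the form $e^{ia\sigma_x}e^{ib\sigma_y}e^{ic\sigma_x}$, with Pauli matrices $\sigma_x,\sigma_y$ and $|a|,|b|,|c|\le\pi$. So $D\le3\sqrt2\,\pi y_e$ on this subgroup.

Every $u\in SU(d)$ is a product of such elements, using each edge at most $d$ times. To see this, root the tree at a leaf $k$. Rotate the $k$-th column of $u$ to $f_k$ by clearing its entries towards the root, using each edge once. Then delete $k$ and repeat. Hence
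$$D(u)^2\le18\pi^2d^3\sum_ey_e^2.$$

By (c), $\mathfrak g=\mathfrak{sl}_d$, so the Haar average of $\Gamma(u)x\Gamma(u)^*$ is $Px=0$. Thus $\|x\|_2\le\sup_uD(u)$. Combining this with (11) proves (d). ∎

## 7. Examples

**Nonlocal couplings can have a different limit.** Take one fermion with $d=2$, $\tau=\operatorname{diag}(1,-1)$, $K=1$ and $\psi=\delta_0+\frac i2\delta_1$. Let $V$ have no zero entry. Then $\mathfrak g=\mathfrak{sl}_2$, so all states converge to one limit. By (3), for $t\ge1$ and $\mu,\nu\in\{\pm1\}$,
$$(\rho_{t+1})_{\mu\nu}=\sum_{\mu',\nu'}e^{-5\lambda^2(\mu-\nu)^2/16-i\lambda^2(\mu-\nu)(\mu'+\nu')/4}\,V_{\mu\mu'}(\rho_t)_{\mu'\nu'}\overline{V_{\nu\nu'}} .$$
This map sends the tracial state to a matrix with off-diagonal entry $-ie^{-5\lambda^2/4}\sin(\lambda^2)V_{++}\overline{V_{-+}}$. If $\sin\lambda^2\ne0$, the limit is therefore not the infinite-temperature state. In particular, Theorem 2 cannot be obtained by averaging random unitaries.

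**The condition $m>0$ cannot be dropped.** Take $\psi=\delta_0-\delta_1$, $V=1$ and $K=1$. The sum of the fields telescopes, so for all $t\ge1$,
$$\rho_t=\sum_{\mu,\nu}e^{-\lambda^2(\mu-\nu)^2/2}B_0^\mu\rho B_0^\nu.$$
Here $P=\Phi_0$, so the conclusions of Theorems 1 and 2 fail.

**The condition $k_0>1$ cannot be dropped.** For the Jaynes–Cummings coupling with $K=1$ and $\lambda=2\sqrt2\pi$, the unitary $U_{\rm int}$ fixes $\mathcal F\otimes|0\rangle$ pointwise. The fermions evolve freely.

**The orthogonal case occurs.** Let $V$ be the cyclic shift of the sites, $d\geq3$, and take $\tau_{\rm hop}$ with $\varphi=\pi/2$. Then $\mathfrak g=\mathfrak{so}_d$. For odd $d$ every sector relaxes. For even $d$ every sector relaxes except the half-filled one, which splits into two irreducible components.
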